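\documentclass[12pt]{amsart}

\usepackage[leqno]{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\A}{\mathcal{B}\Gamma_{n}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\lefty}[1]{\overleftarrow{#1}}
\newcommand{\righty}[1]{\overrightarrow{#1}}
\newcommand{\loc}[1]{\langle #1 \rangle}
\newcommand{\rightComplex}[1]{[\![\, #1 \,\rangle\!\!\!\rangle}

\title{A short proof of the invariance of Roberts' type $D$ structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the map L. Roberts assigns to a tangle diagram is a type $D$ structure over $\Z$, and that its bigraded homotopy class is a tangle invariant. The sum of all the left generators of Roberts' algebra satisfies a Maurer--Cartan equation, and his structure is an ordinary chain complex over the centralizer of this sum, twisted by the sum itself. Invariance then follows from Gaussian elimination in that complex.
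\end{abstract}
\maketitle

\section{Introduction}

Consider an oriented tangle $\mathcal{T}$ in the half-space $x \geq 0$, with $2n$ endpoints on the $y$-axis. Following L. Roberts, we call it an {\em outside} tangle. In \cite{RD} Roberts builds a differential bigraded algebra $\A$ from the endpoints. To a diagram $T$ of $\mathcal{T}$ he assigns a bigraded module $\rightComplex{T}$ and a map
$$
\delta_{T} : \rightComplex{T} \longrightarrow \A \otimes_{\mathcal{I}} \rightComplex{T}.
$$
The construction is patterned on bordered Floer homology \cite{LOT}. Paired with the type $A$ structure of \cite{RA}, it recovers the Khovanov homology of a link. The main theorem of \cite{RD} is the following.

\begin{thm}[Roberts]\label{thm:main}
For every diagram $T$ of an outside tangle $\mathcal{T}$, the map $\delta_{T}$ is a type $D$ structure over $\A$. Up to bigraded homotopy equivalence, it depends only on the isotopy class of $\mathcal{T}$.
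\end{thm}

We know of two earlier proofs. Roberts divides the terms of $\delta_{T}$ into four kinds and checks the structure equation for each pair of kinds, with many subcases. He then proves a signed cancellation lemma for type $D$ structures and applies it to the Reidemeister moves. A. Manion \cite{Man} instead recovers $\delta_{T}$ from Khovanov's complex of modules over the arc algebra $H^{n}$ \cite{Kh2}. This explains where $\A$ comes from, but it needs more machinery: a presentation theorem resting on a lemma about noncrossing partitions, a quadratic dual algebra, a product algebra, and a type $DD$ bimodule. More recently, A. Du \cite{Du} has extended Roberts' construction, over $\Z/2\Z$, to connected sums of interval bundles.

Our proof works with sums of generators of $\A$ rather than with single generators. Each generator belongs to the left or to the right of the $y$-axis. Let $\omega$ be the sum of {\em all} the left generators. Adding up the defining relations shows that
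$$
\omega^{2} + d\omega = 0,
$$
and that $\omega$ commutes with the sums of right generators which record a change of smoothing. Neither fact involves a tangle. Roberts' map has the form
$$
\delta_{T} = \kappa + (-1)^{h}\omega,
$$
where $h$ is the homological grading and the entries of the matrix $\kappa$ commute with $\omega$. The structure equation therefore reduces to $\kappa^{2} = 0$, which we prove by counting paths. For the same reason, chain maps and chain homotopies whose entries commute with $\omega$ are already morphisms and homotopies of type $D$ structures. The left generators and the differential of the algebra thus take no part in the Reidemeister moves, and we need neither a cancellation lemma for type $D$ structures nor a comparison with $H^{n}$.

Several of the ideas are not new. It was Manion who showed that the right generators encode $H^{n}$ and that the left generators are dual to them. The element $\omega$ is a close relative of the canonical element of quadratic duality behind his $DD$ bimodule, and twisting by a Maurer--Cartan element is a standard device. The cancellations in section \ref{sec:invariance} are the usual ones of Khovanov and Bar-Natan \cite{Kh1,BN1,BN2}, which Roberts also follows. What we add is the direct reduction to the centralizer of $\omega$, and the counting which replaces the case analysis.

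We use no result from \cite{RD} or \cite{Man}, and we do not assume the invariance of any version of Khovanov homology. Besides Reidemeister's theorem, we quote only that a commutative Frobenius algebra defines a $(1+1)$-dimensional TQFT, and Gaussian elimination for chain complexes. The compatibility of $d$ with the relations of $\A$ is also reproved, in a few lines.

{\bf Note:} One relation in the arXiv version of \cite{RD} has a misprinted sign. We correct it in section \ref{sec:relations}, and the example in section \ref{sec:example} shows that the correction is forced.

\section{The algebra of cleaved links}\label{sec:algebra}

\subsection{Decorations and surgery}

Fix a set $P$ of $2n$ points on the $y$-axis. A {\em planar diagram} is a finite union of disjoint circles in the plane which meets the axis transversely, and exactly in $P$. Diagrams are taken up to isotopy fixing the axis. A circle is {\em cleaved} if it meets the axis, and {\em free} otherwise. A {\em decoration} $\sigma$ labels each circle by $+$ or $-$, and $\iota(\sigma)$ is the number of $+$ labels minus the number of $-$ labels.

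A {\em surgery arc} for a diagram $D$ is an embedded arc $c$ which misses the axis and meets $D$ exactly in its endpoints. Surgery along $c$ merges two circles or divides one. It produces a diagram $D_{c}$ with a surgery arc $c^{\dagger}$, the co-core. For decorations $\sigma$ of $D$ and $\sigma'$ of $D_{c}$, write $\sigma \to_{c} \sigma'$ if they agree on the unaffected circles and follow one of these rules on the others:
\begin{equation}\label{eq:rules}
\begin{array}{llll}
\text{merge:} & (+,+) \to +, & (+,-) \to -, & (-,+) \to -, \\
\text{divide:} & + \to (+,-), & + \to (-,+), & - \to (-,-).
\end{array}
\end{equation}
These describe the product and coproduct of Khovanov's commutative Frobenius algebra $\Z[X]/(X^{2})$, with $+$ standing for $1$ and $-$ for $X$. We will use the following consequence.

\begin{itemize}
\item[(F)] If $c$ and $c'$ are disjoint and $\sigma, \sigma''$ are fixed, there are as many chains $\sigma \to_{c} \sigma' \to_{c'} \sigma''$ as there are chains $\sigma \to_{c'} \sigma' \to_{c} \sigma''$.
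\end{itemize}

Indeed, the two orders of surgery describe the same cobordism, and both numbers are the $(\sigma,\sigma'')$ entry of the map assigned to it by the TQFT \cite[section 2]{Kh1}.

A {\em cleaved link} is a diagram $L$ with no free circles. It consists of a crossingless matching of $P$ in the left half-plane and another in the right half-plane. A left (or right) {\em bridge} of $L$ is an isotopy class of surgery arcs joining two distinct arcs of the left (or right) matching. Two arcs of a matching border at most one common region, and that region is a disk. Hence a bridge $\gamma$ is determined by the two arcs it joins, and so {\em by the pair $(L, L_{\gamma})$}. The {\em support} of $\gamma$ consists of the three circles of $L$ and $L_{\gamma}$ involved in the surgery.

\subsection{Generators and relations}\label{sec:relations}

The vertices of the directed graph $\Gamma_{n}$ are the decorated cleaved links $u = (L,\sigma)$, and we put $\iota(u) = \iota(\sigma)$. There are two kinds of edges.
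\begin{enumerate}
\item For each bridge $\gamma$ and each $\sigma \to_{\gamma} \sigma'$ there is a {\em bridge edge} from $(L,\sigma)$ to $(L_{\gamma},\sigma')$. It is left or right according as $\gamma$ is. It lowers $\iota$ by $1$.
\item For each circle $C$ with $\sigma(C) = +$ there are a left and a right {\em decoration edge}, $\lefty{e_{C}}$ and $\righty{e_{C}}$, which change the label of $C$ to $-$. They lower $\iota$ by $2$.
\end{enumerate}
An edge which lowers $\iota$ by $k$ has bidegree $(1,k/2)$ if it is left and $(0,-k/2)$ if it is right. The first entry is the homological degree, written $|\cdot|$, and the second is the quantum degree. Paths are multiplied from left to right, $I_{u}$ is the idempotent at $u$, and $\mathcal{I}$ is the span of these idempotents. A path {\em of type $(\gamma,\eta)$} is an edge of $\gamma$ followed by an edge of $\eta$. By (\ref{eq:rules}), a path of type $(\gamma,\gamma^{\dagger})$ has the same endpoints as a decoration edge.

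\begin{defn}
$\A$ is the path algebra of $\Gamma_{n}$ over $\Z$, modulo the homogeneous relations {\rm (R1)--(R6)} below.
\end{defn}

\begin{itemize}
\item[(R1)] A decoration edge on $C$ commutes past a decoration edge on another circle, and past a bridge edge whose support does not contain $C$. There is a sign $-1$ exactly when both edges are left.

\item[(R2)] If $\gamma$ merges two $+$ circles $C_{1}, C_{2}$ into $C$, consider the three paths $e_{C_{1}}m$, $e_{C_{2}}m$, $m\,e_{C}$. If $\gamma$ divides a $+$ circle $C$ into $C_{1}, C_{2}$, consider $e_{C}f$, $f_{1}e_{C_{1}}$, $f_{2}e_{C_{2}}$. Here $m$, $f$ and $f_{i}$ stand for the edges of $\gamma$ which make the paths composable. With right decoration edges, the three paths are equal. With left decoration edges,
$$
\lefty{e_{C_{1}}}m + \lefty{e_{C_{2}}}m = \epsilon\, m\lefty{e_{C}}, \qquad
\lefty{e_{C}}f = \epsilon\,\big(f_{1}\lefty{e_{C_{1}}} + f_{2}\lefty{e_{C_{2}}}\big),
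$$
where $\epsilon = 1$ if $\gamma$ is right and $\epsilon = -1$ if $\gamma$ is left.

\item[(R3)] Let $\gamma$ and $\eta$ be disjoint arcs representing distinct bridges of $L$. Take a path of type $(\gamma,\eta)$ and a path of type $(\eta,\gamma)$ with the same endpoints. They are equal if $\gamma$ or $\eta$ is right. They sum to zero if $\gamma$ and $\eta$ are left and do not meet an arc of the matching from the same side.

\item[(R4)] Suppose three arcs of the left matching border a common region, and let $\gamma_{1},\gamma_{2},\gamma_{3}$ join them in pairs. After surgery on $\gamma_{i}$, the other two become a single bridge $\eta_{i}$. Three paths with the same endpoints, one of each type $(\gamma_{i},\eta_{i})$, sum to zero.

\item[(R5)] A path of type $(\gamma,\eta)$ is zero if $\gamma$ is left and $\eta$ cannot be made disjoint from $\gamma^{\dagger}$.

\item[(R6)] If $\gamma$ is right, a path of type $(\gamma,\gamma^{\dagger})$ equals the right decoration edge with the same endpoints.
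\end{itemize}

This is the algebra of \cite[section 2]{RD}, with two adjustments to the arXiv text. First, for a right division that text prints the last relation of (R2) as $\lefty{e_{C}}f + f_{1}\lefty{e_{C_{1}}} - f_{2}\lefty{e_{C_{2}}} = 0$; see section \ref{sec:example}. Second, (R3) includes two left bridges which share a circle but no arc. This case is used in the proof in \cite{RD}, and is listed explicitly in \cite[section 2]{RA}.

One observation about these relations will be used several times.

\begin{itemize}
\item[($*$)] Fix vertices $u,v$, a bridge $\gamma$, and a side. Consider the paths from $u$ to $v$ made of an edge of $\gamma$ and a decoration edge on that side, in either order. If there are any, they are exactly the two paths in one instance of (R1), or the three paths in one instance of (R2).
\end{itemize}

To see this, suppose $u$ and $v$ differ on a circle outside the support of $\gamma$. Then the decoration edge lies on that circle, and we are in (R1). Otherwise it lies on the support, and (\ref{eq:rules}) allows only the paths in (R2).

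\subsection{The sum of the left edges}

We introduce the following elements of $\A$.
\begin{itemize}
\item For a right matching $b$, $1_{b}$ is the sum of the $I_{u}$ over all $u$ with right matching $b$.
\item For $p \in P$, $x_{p}$ is the sum of all right decoration edges whose circle contains $p$.
\item For a bridge $\gamma$ of a left or right matching, $s_{\gamma}$ is the sum of the edges of $\gamma$, over all matchings on the other side and all decorations.
\item $\beta$ is the sum of all left bridge edges, $\lambda$ is the sum of all left decoration edges, and $\omega = \beta + \lambda$.
\end{itemize}

\begin{prop}\label{prop:sums}
Let $z$ be $x_{p}$, or $s_{\gamma}$ for a right bridge $\gamma$. In $\A$,
\begin{enumerate}
\item[(a)] $\lambda^{2} = 0$, $\ \lambda\beta + \beta\lambda = 0$, and $\lambda z - z\lambda = 0$;
\item[(b)] $\beta z = z\beta$;
\item[(c)] $\beta^{2} = \sum_{\gamma} s_{\gamma}s_{\gamma^{\dagger}}$, summed over all bridges of all left matchings.
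\end{enumerate}
\end{prop}

{\bf Proof:} (a) Expand the three expressions in the path algebra, and take the component $I_{u}(\,\cdot\,)I_{v}$. For $\lambda^{2}$ and $\lambda x_{p} - x_{p}\lambda$, a nonzero component consists of the two orders of changing two labels, and is an instance of (R1). For the other expressions $u$ and $v$ determine the bridge, and by ($*$) a nonzero component is an instance of (R1) or (R2). We note for later that every relation containing a left decoration edge arises as one of these components.

(b) Let $\eta$ be a left bridge. In each instance of ($*$), the products $x_{p}s_{\eta}$ and $s_{\eta}x_{p}$ contain one path apiece or none, and these paths are equal by (R1) or (R2). If $\gamma$ is right, then by (F) the products $s_{\gamma}s_{\eta}$ and $s_{\eta}s_{\gamma}$ contain equally many paths from $u$ to $v$, and these are equal by (R3).

(c) The element $\beta^{2}$ is the sum of $s_{\gamma}s_{\eta}$ over all {\em routes} $(\gamma,\eta)$, where $\gamma$ is a bridge of a left matching $a$ and $\eta$ is a bridge of $a_{\gamma}$. The routes with $\eta = \gamma^{\dagger}$ give the stated sum. Those in which $\eta$ must cross $\gamma^{\dagger}$ give zero by (R5). In any other route we draw $\eta$ disjoint from $\gamma^{\dagger}$, so that $\gamma$ and $\eta$ are disjoint arcs representing distinct bridges of $a$. Together they meet four arcs of $a$, or three.

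If they meet four, the routes $(\gamma,\eta)$ and $(\eta,\gamma)$ cancel by (F) and (R3).

If they meet three, a neighborhood of these arcs and of $\gamma \cup \eta$ is a disk with six endpoints on its boundary. Number them cyclically. The disk has five crossingless matchings:
$$
\begin{array}{ll}
\text{triangular:} & (12)(34)(56), \quad (23)(45)(61), \\
\text{parallel:} & (12)(36)(45), \quad (23)(14)(56), \quad (34)(25)(61).
\end{array}
$$
Surgery on a bridge in the disk joins each triangular matching to each parallel one, and joins no other pair. So the route begins and ends at distinct matchings in the same row. These have no arc of the disk in common, so they determine the six points. We may therefore group the three-arc routes by their first and last matchings.

Between two parallel matchings there are two routes. They are the two orders of surgery on $\gamma$ and $\eta$, which meet the middle arc from opposite sides, and they cancel by (F) and (R3). Between the triangular matchings there are the three routes of (R4). Any two of these are the two orders of surgery on a pair of disjoint arcs. By (F), all three contain equally many paths from $u$ to $v$, so they sum to zero by (R4). $\Diamond$

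\subsection{The differential}

On the path algebra, define $d(\lefty{e_{C}})$ to be minus the sum of all paths of type $(\gamma,\gamma^{\dagger})$, with $\gamma$ left, which have the same endpoints as $\lefty{e_{C}}$. Let $d$ vanish on the other edges and on the idempotents, and extend it by
$$
d(yy') = (-1)^{|y'|}(dy)\,y' + y\,(dy').
$$

\begin{prop}\label{prop:MC}
The map $d$ descends to a differential of bidegree $(1,0)$ on $\A$. The element $\omega$ satisfies $\omega^{2} + d\omega = 0$. It commutes with each $1_{b}$, with each $x_{p}$, and with $s_{\gamma}$ for each right bridge $\gamma$.
\end{prop}

{\bf Proof:} By Proposition \ref{prop:sums}(c), the image of $d\lambda$ in $\A$ is $-\beta^{2}$. Hence $d$ sends the three expressions in Proposition \ref{prop:sums}(a) to
$$
\beta^{2}\lambda - \lambda\beta^{2}, \qquad \beta^{3} - \beta^{3}, \qquad z\beta^{2} - \beta^{2}z,
$$
which vanish in $\A$ by (a) and (b). Since $d$ commutes with taking components, it sends every relation containing a left decoration edge to zero in $\A$. It annihilates the other relations by definition, so it descends. Its square is a derivation which vanishes on edges, so $d^{2} = 0$.

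By (a), $\omega^{2} = \beta^{2} = -d\lambda = -d\omega$. Left edges preserve the right matching, so $\omega$ commutes with $1_{b}$. The remaining claims are contained in (a) and (b). $\Diamond$

\section{Tangles and states}\label{sec:states}

Let $T$ be an oriented tangle diagram in the right half-plane with boundary $P$. Order its crossings, and let $n_{\pm}$ count the positive and negative ones. A choice $\rho$ of $0$ or $1$ at each crossing gives a crossingless tangle $T_{\rho}$. As usual, the oriented smoothing is the $0$-smoothing of a positive crossing and the $1$-smoothing of a negative one. A crossing $c$ with $\rho(c) = 0$ gives a surgery arc, also written $c$, which changes $\rho(c)$ to $1$. Put $|\rho| = \sum_{c}\rho(c)$ and $I(\rho,c) = \sum_{c' > c}\rho(c')$.

A {\em state} $\xi$ consists of a choice of $\rho$, a left matching $a$, and a decoration of the diagram $a \cup T_{\rho}$. Deleting the free circles leaves a vertex $\partial\xi$ of $\Gamma_{n}$. If $t$ is the decoration of the free circles, then $\xi$ has bidegree
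$$
h(\xi) = |\rho| - n_{-}, \qquad q(\xi) = |\rho| + n_{+} - 2n_{-} + \iota(t) + \tfrac{1}{2}\iota(\partial\xi).
$$
The module $\rightComplex{T}$ is the free abelian group on the states, with $I_{\partial\xi}$ fixing $\xi$ and the other idempotents annihilating it.

Each transition $\xi \to_{c} \xi'$ along a surgery arc in the right half-plane has a {\em coefficient} $e(\xi,\xi')$, which is a path from $\partial\xi$ to $\partial\xi'$ of length at most one. If $c$ joins two distinct arcs of the crossingless tangle, the coefficient is the corresponding right bridge edge. Otherwise the cleaved link is unchanged. The coefficient is then $\righty{e_{C}}$ if a cleaved circle $C$ changes its label, and $I_{\partial\xi}$ if none does.

For a left edge $e$ starting at $\partial\xi$, let $\xi_{e}$ be the state with the same $\rho$ and $t$ for which $\partial\xi_{e}$ is the target of $e$.

\begin{defn}
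Roberts' map is given by
\begin{equation}\label{eq:delta}
\delta_{T}(\xi) = \sum_{\rho(c) = 0}\ \sum_{\xi \to_{c} \xi'} (-1)^{I(\rho,c)}\, e(\xi,\xi') \otimes \xi' \ + \ (-1)^{h(\xi)} \sum_{e} e \otimes \xi_{e},
\end{equation}
where the last sum is over the left edges starting at $\partial\xi$.
\end{defn}

In the terms of \cite[section 5]{RD}, the first sum collects the differential of Asaeda, Przytycki and Sikora, the right bridge terms, and the terms with coefficient $\righty{e_{C}}$. The second collects the left bridge terms and the terms with coefficient $\lefty{e_{C}}$.

{\bf Note:} Roberts writes the formula before making the shift by $(-n_{-}, n_{+} - 2n_{-})$, which amounts to putting $n_{\pm} = 0$ above. Theorem \ref{thm:structure} and its proof apply equally to that version. Shifting a type $D$ structure by $k$ in homological degree multiplies its structure map by $(-1)^{k}$, and $\xi \mapsto (-1)^{n_{-}h(\xi)}\xi$ identifies the shifted structure with (\ref{eq:delta}). In particular, the orientation affects only an overall shift.

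\section{Type $D$ structures from chain complexes}\label{sec:typeD}

Let $N$ and $N'$ be bigraded $\mathcal{I}$-modules with finite homogeneous $\Z$-bases, each basis element being fixed by one idempotent $I_{u}$. We write an $\mathcal{I}$-linear map $f : N \to \A \otimes_{\mathcal{I}} N'$ as a matrix, so that $f(\xi) = \sum f_{\xi\xi'} \otimes \xi'$. Let $J$ be the diagonal matrix with entries $(-1)^{h}$, on whichever module is at hand. In the notation of \cite{RD}, the composite $(\mu \otimes \I)(\I \otimes g)f$ has matrix $fg$, and $(d \otimes |\I|)f$ has matrix $(df)J$. The definitions of \cite[section 4]{RD} then read as follows.

\begin{defn}
A type $D$ structure on $N$ is a map $\delta : N \to \A \otimes_{\mathcal{I}} N$ of bidegree $(1,0)$ with
$$
\delta^{2} + (d\delta)J = 0.
$$
A morphism from $(N,\delta)$ to $(N',\delta')$ is a map $\psi$ of bidegree $(0,0)$ with
$$
\psi\delta' - \delta\psi + (d\psi)J = 0.
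$$
Morphisms $\psi$ and $\phi$ are homotopic if there is a map $H$ of bidegree $(-1,0)$ with
$$
\psi - \phi = \delta H + H\delta' + (dH)J.
$$
A homotopy equivalence is a morphism with an inverse up to homotopy.
\end{defn}

We now make a category from the centralizer of $\omega$.

\begin{defn}
The objects of the additive category $\C$ are finite formal sums of symbols $b\{j\}$, where $b$ is a right matching and $j \in \Z$. A morphism $b\{j\} \to b'\{j'\}$ is an element $z \in 1_{b}\,\A\,1_{b'}$ of bidegree $(0,(j-j')/2)$ with $z\omega = \omega z$. Morphisms between sums are matrices, composed by multiplication from left to right. The shift $\{k\}$ adds $k$ to each $j$.
\end{defn}

Let $(K,\kappa)$ be a bounded complex over $\C$, with $\kappa$ raising degree by one. Suppose its $i$th summand is $b_{i}\{j_{i}\}$, in degree $h_{i}$. Let $N(K)$ have a basis element $(i,u)$ for each $i$ and each vertex $u$ with right matching $b_{i}$. This element has idempotent $I_{u}$ and bidegree $(h_{i},\, j_{i} + \iota(u)/2)$.

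A matrix $M$ with $M_{ii'} \in 1_{b_{i}}\,\A\,1_{b_{i'}}$ is the block form of the map
$$
(i,u) \longmapsto \sum_{i',v} I_{u}M_{ii'}I_{v} \otimes (i',v).
$$
Passing from $M$ to this map respects sums, products, identities and $d$, so we do not distinguish them. We write $\omega$ also for the diagonal matrix with entries $1_{b_{i}}\omega$.

\begin{prop}\label{prop:twist}
The map $\delta = \kappa + J\omega$ is a type $D$ structure on $N(K)$. Complexes which are chain homotopy equivalent over $\C$ give homotopy equivalent type $D$ structures.
\end{prop}

{\bf Proof:} We first check the quantum grading. A left edge from $u$ to $v$ has quantum degree $(\iota(u) - \iota(v))/2$, so $\omega$ preserves the grading. A morphism $z : b\{j\} \to b'\{j'\}$ is a combination of paths of right edges, so $I_{u}zI_{v} \neq 0$ forces $\iota(v) - \iota(u) = j - j'$. Then $(j-j')/2 + j' + \iota(v)/2 = j + \iota(u)/2$, so $z$ also preserves the grading.

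Now let $M$ be a matrix of morphisms of $\C$ which changes $h$ by $k$. Its entries involve only right edges and commute with $\omega$, so
\begin{equation}\label{eq:commute}
dM = 0 \qquad \text{and} \qquad (J\omega)M = (-1)^{k}M(J\omega).
\end{equation}
Taking $M = \kappa$ and using Proposition \ref{prop:MC} gives
$$
\delta^{2} + (d\delta)J = \kappa^{2} + \omega^{2} + d\omega = 0.
$$
For a chain map $\psi$ and a chain homotopy $H$, equation (\ref{eq:commute}) gives
$$
\psi\delta' - \delta\psi + (d\psi)J = \psi\kappa' - \kappa\psi, \qquad
\delta H + H\delta' + (dH)J = \kappa H + H\kappa'.
$$
So the matrices which form a chain homotopy equivalence also form a homotopy equivalence of type $D$ structures. $\Diamond$

\section{The complex of an outside tangle}\label{sec:complex}

Let $U$ be a crossingless tangle in the right half-plane whose arcs form the matching $b$. Define the object
$$
[U] = \bigoplus_{t} b\{\iota(t)\}
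$$
of $\C$, where $t$ runs over the decorations of the free circles of $U$. The basis of $N([U])$ is the set of decorated diagrams $a \cup U$, for all left matchings $a$.

For a surgery arc $c$ of $U$, let the {\em saddle} $S_{c}$ be the map $\xi \mapsto \sum_{\xi \to_{c} \xi'} e(\xi,\xi') \otimes \xi'$. We read its block form from (\ref{eq:rules}). In the table, $p$ is an endpoint of the arc met by $c$, and $O_{\pm}$ is the free circle $O$ with its label. The labels of free circles not involved in the surgery are carried along.
\begin{equation}\label{eq:table}
\begin{array}{l|l}
\text{the surgery} & S_{c} \\ \hline
\text{involves only free circles} & \text{the rules (\ref{eq:rules}), with entries } 1_{b} \\
\text{merges } O \text{ into an arc} & O_{+} \mapsto 1_{b}, \quad O_{-} \mapsto 1_{b}x_{p} \\
\text{divides } O \text{ from an arc} & 1_{b} \otimes O_{-} + 1_{b}x_{p} \otimes O_{+} \\
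\text{is along a bridge } \gamma \text{ of } b & s_{\gamma}
\end{array}
\end{equation}
By Proposition \ref{prop:MC}, every entry commutes with $\omega$. The quantum degrees of $1_{b}$, $s_{\gamma}$ and $x_{p}$ are $0$, $-1/2$ and $-1$, so $S_{c}$ is a morphism $[U] \to [U_{c}]\{1\}$ in $\C$.

\begin{prop}\label{prop:saddles}
If $c$ and $c'$ are disjoint surgery arcs for $U$, then $S_{c}S_{c'} = S_{c'}S_{c}$.
\end{prop}

{\bf Proof:} Fix an initial and a final decorated diagram, with vertices $u = (L,\sigma)$ and $v = (L',\sigma')$. By (F), the corresponding entries of the two products are sums of equally many paths from $u$ to $v$. Each path has at most two edges, all of them right. It suffices to show that each path in the first sum equals each path in the second.

Suppose $L' = L$. A path containing a bridge edge has type $(\gamma,\gamma^{\dagger})$, and equals a decoration edge by (R6). So every path equals a product of the $\righty{e_{C}}$ over the circles on which $\sigma$ and $\sigma'$ differ. By (R1), the order does not matter.

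Suppose $L' = L_{\gamma}$ for some bridge $\gamma$. A bridge edge changes the number of circles by one, so each path has exactly one bridge edge, and it is an edge of $\gamma$. If $\iota(u) - \iota(v) = 1$, each path is the unique edge from $u$ to $v$. If not, each path also has a decoration edge, and the paths are equal by ($*$), (R1) and (R2).

In the remaining case every path has two bridge edges. If there are any paths, then $c$ and $c'$ both represent bridges of $L$. These are distinct, since otherwise $L'$ would be $L$ or $L_{c}$. The paths are then equal by (R3). $\Diamond$

\begin{thm}\label{thm:structure}
There is a complex $K(T)$ over $\C$ with $N(K(T)) = \rightComplex{T}$ and $\kappa + J\omega = \delta_{T}$. In particular, $\delta_{T}$ is a type $D$ structure.
\end{thm}

{\bf Proof:} Place $[T_{\rho}]\{|\rho| + n_{+} - 2n_{-}\}$ in degree $|\rho| - n_{-}$, and on this summand let
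$$
\kappa = \sum_{\rho(c) = 0} (-1)^{I(\rho,c)}S_{c}.
$$
The saddles around each square face of the cube commute by Proposition \ref{prop:saddles}, and the two ways around the face carry opposite signs. Thus $\kappa^{2} = 0$. The basis of $N(K(T))$ is the set of states, with the bidegrees of section \ref{sec:states}, and $\kappa$ and $J\omega$ are the two parts of (\ref{eq:delta}). Now apply Proposition \ref{prop:twist}. $\Diamond$

\section{Invariance under the Reidemeister moves}\label{sec:invariance}

{\bf Proof of Theorem \ref{thm:main}:} By Theorem \ref{thm:structure} and Proposition \ref{prop:twist}, it is enough to show that the chain homotopy type of $K(T)$ over $\C$ is an invariant of $\mathcal{T}$. Planar isotopy does not change $K(T)$. By Reidemeister's theorem, the two lemmas below finish the proof. $\Diamond$

\begin{lemma}
Up to isomorphism, $K(T)$ does not depend on the order of the crossings.
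\end{lemma}

{\bf Proof:} If two consecutive crossings $c, c'$ are exchanged, multiply the summand of $\rho$ by $(-1)^{\rho(c)\rho(c')}$. $\Diamond$

\begin{lemma}
A Reidemeister move does not change the chain homotopy type of $K(T)$.
\end{lemma}

{\bf Proof:} We use Gaussian elimination, which holds in any additive category \cite[Lemma 4.2]{BN2}. It concerns a complex with a differential $X \oplus X' \to Y \oplus Y'$ whose component $\phi : X \to Y$ is an isomorphism. To {\em cancel} $\phi$ is to delete $X$ and $Y$, and to subtract from the component $X' \to Y'$ the composite
$$
X' \longrightarrow Y \stackrel{\phi^{-1}}{\longrightarrow} X \longrightarrow Y'.
$$
The result is homotopy equivalent to the original complex.

Let the move take place in a disk $B$, and put the crossings in $B$ last in the order. For a crossingless tangle $\tau$ in $B$, let $\loc{\tau}$ be the complex of the diagram obtained by filling $B$ with $\tau$, without the shifts by $n_{\pm}$. By Proposition \ref{prop:saddles}, a surgery arc in $B$ gives a chain map $S$ between two such complexes. Apart from its overall shift, $K(T)$ is the total complex of the small cube formed by the $\loc{\tau}$, as $\tau$ runs over the smoothings in $B$. We cancel in this small cube, regarded as a complex over the additive category of complexes and chain maps. The resulting homotopy equivalences pass to total complexes.

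Two facts are visible in (\ref{eq:rules}) and (\ref{eq:table}).
\begin{enumerate}
\item[(i)] A saddle depends only on which components are merged or divided. So if $\tau$ has no circle, $\loc{\tau}$ depends only on how $\tau$ pairs its endpoints, and a saddle between two such tangles depends only on the two pairings. Here components are identified by their parts outside $B$.
\item[(ii)] If $O$ is a circle in $B$, its label splits $\loc{\tau \sqcup O}$ into a $+$ summand $\loc{\tau}\{1\}$ and a $-$ summand $\loc{\tau}\{-1\}$. A saddle merging $O$ into $\tau$ is the identity on the $+$ summand. A saddle dividing $O$ from $\tau$ has the identity as its component in the $-$ summand.
\end{enumerate}

{\bf Reidemeister I:} Let $\tau$ be a single arc. A positive kink gives $\loc{\tau \sqcup O} \to \loc{\tau}\{1\}$. Canceling the $+$ summand leaves $\loc{\tau}\{-1\}$ in degree $0$. A negative kink gives $\loc{\tau} \to \loc{\tau \sqcup O}\{1\}$. Canceling the $-$ summand leaves $\loc{\tau}\{2\}$ in degree $1$. The extra crossing contributes the shift $(0,1)$ or $(-1,-2)$ respectively, so in both cases we recover $\loc{\tau}$.

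For the other moves we use braid notation. Let $g_{i}$ be the braid generator whose $0$-smoothing is the identity tangle $\mathbf{1}$ and whose $1$-smoothing is the cup-cap tangle $E_{i}$. Crossings are ordered as in the braid word.

{\bf Reidemeister II:} The smoothings $00$, $10$, $01$, $11$ of $g_{1}g_{1}^{-1}$ are $E_{1}$, $E_{1} \sqcup O$, $\mathbf{1}$, $E_{1}$. By (ii) we may cancel $00 \to (10)_{-}$ and then $(10)_{+} \to 11$. Only $\loc{\mathbf{1}}\{1\}$ remains, in degree $1$. For any orientation the two crossings have opposite signs, so they contribute the compensating shift $(-1,-1)$.

{\bf Reidemeister III:} This move preserves $n_{\pm}$, so we may ignore orientations. It is enough to compare $g_{1}g_{2}g_{1}$ with $g_{2}g_{1}g_{2}$, because the mirror move follows from this one and the second move. The smoothings of $g_{1}g_{2}g_{1}$ are
$$
\begin{array}{c|ccc|ccc|c}
000 & 100 & 010 & 001 & 110 & 101 & 011 & 111 \\ \hline
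\mathbf{1} & E_{1} & E_{2} & E_{1} & E_{1}E_{2} & E_{1} \sqcup O & E_{2}E_{1} & E_{1}
\end{array}
$$
By (ii), the component $100 \to (101)_{-}$ is the identity, while $001 \to (101)_{-}$ and $(101)_{+} \to 111$ are minus the identity. Cancel $100 \to (101)_{-}$ and then $(101)_{+} \to 111$. Among the surviving summands, the only new component comes from
$$
001 \stackrel{-1}{\longrightarrow} (101)_{-} \stackrel{1}{\longleftarrow} 100 \stackrel{S}{\longrightarrow} 110,
$$
and it is $+S : 001 \to 110$. With rows indexing sources, what remains is
$$
\loc{\mathbf{1}} \xrightarrow{\ (S\ \ S)\ } \big(\loc{E_{1}} \oplus \loc{E_{2}}\big)\{1\}
\xrightarrow{\left(\begin{smallmatrix} S & -S \\ -S & S \end{smallmatrix}\right)}
\big(\loc{E_{1}E_{2}} \oplus \loc{E_{2}E_{1}}\big)\{2\}.
$$
The calculation for $g_{2}g_{1}g_{2}$ is the same with the indices $1$ and $2$ exchanged. By (i), that exchange only reorders the summands of the displayed complex. The two sides of the move are therefore homotopy equivalent. $\Diamond$

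\section{An example}\label{sec:example}

Let $T$ consist of two arcs crossing once. Up to shift, $K(T)$ is the single morphism $s_{\gamma} : b\{0\} \to b_{\gamma}\{1\}$ between the two matchings of four points. Choose the left matching which closes $b$ to one circle $C$, so that $\gamma$ divides $C$ into $C_{1}$ and $C_{2}$. Consider the entry of $\delta_{T}^{2} + (d\delta_{T})J$ from the state with $C$ labeled $+$ to the state with $C_{1}$ and $C_{2}$ labeled $-$. Up to sign, it is
$$
\lefty{e_{C}}f - f_{1}\lefty{e_{C_{1}}} - f_{2}\lefty{e_{C_{2}}}.
$$
So $\delta_{T}$ can be a type $D$ structure only if (R2) holds with the signs we have given. The printed relation agrees with ours modulo $2$, but it does not imply ours over $\Z$. Indeed, these are the only three paths of their bidegree between the two vertices, and they occur in no other relation. Giving them the values $0, 1, 1$ satisfies the printed relation, for either numbering of $C_{1}$ and $C_{2}$, and gives the entry above the value $-2$.

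\begin{thebibliography}{9}

\bibitem{BN1} D. Bar-Natan, {\em Khovanov's homology for tangles and cobordisms}. Geom. Topol. 9:1443--1499 (2005).

\bibitem{BN2} D. Bar-Natan, {\em Fast Khovanov homology computations}. J. Knot Theory Ramifications 16:243--255 (2007). arXiv:math/0606318.

\bibitem{Du} A. Du, {\em Khovanov homology in connected sums}. arXiv:2603.07337.

\bibitem{Kh1} M. Khovanov, {\em A categorification of the Jones polynomial}. Duke Math. J. 101:359--426 (2000).

\bibitem{Kh2} M. Khovanov, {\em A functor-valued invariant of tangles}. Algebr. Geom. Topol. 2:665--741 (2002).

\bibitem{LOT} R. Lipshitz, P. S. Ozsv\'ath, and D. P. Thurston, {\em Bordered Heegaard Floer homology: Invariance and pairing}. arXiv:0810.0687.

\bibitem{Man} A. Manion, {\em On bordered theories for Khovanov homology}. Algebr. Geom. Topol. 17 (2017). arXiv:1509.07174.

\bibitem{RD} L. P. Roberts, {\em A type $D$ structure in Khovanov homology}. arXiv:1304.0463.

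\bibitem{RA} L. P. Roberts, {\em A type $A$ structure in Khovanov homology}. Algebr. Geom. Topol. 16:3653--3719 (2016). arXiv:1304.0465.

\end{thebibliography}

\end{document}
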